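# The non-crossing rule and algebraic independence for eigenvalues of quantum graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berkolaiko and Liu proved that a quantum graph with fixed δ-couplings has simple spectrum for a residual set of edge lengths. We strengthen this in two ways. First, the lengths producing a multiple eigenvalue have codimension at least two, unless the graph has a loop or belongs to an explicit list of two-vertex graphs. The same argument proves Colin de Verdière's conjecture on the singular set of the secular manifold. Second, for generic lengths the eigenvalues are algebraically independent, apart from explicit unavoidable exceptions.

## 1. Introduction

### Setting

Let $G$ be a finite connected graph with $N\ge2$ edges. Loops and multiple edges are allowed, and a loop counts twice in the degree $d_v$. For edge lengths $\ell\in\mathbb R_+^N$, let $H(\ell)=-d^2/dx^2$ with the vertex conditions
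$$f\text{ is continuous at }v,\qquad \sum f'(v)=\alpha_vf(v).$$
Derivatives are taken into the edges, and the couplings $\alpha_v\in\mathbb R$ are fixed. At vertices of degree one we also allow the Dirichlet condition $\alpha_v=\infty$. A *Neumann leaf* is a vertex with $d_v=1$ and $\alpha_v=0$.

We assume that there is no *trivial vertex*, meaning one with $d_v=2$ and $\alpha_v=0$. Such vertices can be erased without changing the operator.

The reflection of each loop commutes with $H$. Let $H^+$ be the restriction of $H$ to functions that are even on every loop, so $H^+=H$ if there are no loops. The rest of the spectrum consists of the *loop eigenvalues* $(2\pi n/\ell_e)^2$, $n\ge1$, whose eigenfunctions are supported on a single loop $e$.

We write $\dim X\le p$ if $X$ is covered by countably many real-analytic images of real-analytic manifolds of dimension at most $p$. This bounds the Hausdorff dimension. A subset of $\mathbb R^N$ of dimension at most $N-1$ is null and meagre.

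A *mandarin* is a graph with two vertices $u,v$ in which every edge joins $u$ to $v$.

### Previous results

- Friedlander [F] proved that for $\alpha\equiv0$ the spectrum is simple for a residual set of lengths. Colin de Verdière [CdV] gave another proof.
- Berkolaiko and Liu [BL] extended this to all δ-couplings. They also showed that, residually, eigenfunctions not supported on a loop do not vanish at non-Dirichlet vertices.
- For $\alpha\equiv0$, Alon [Al] showed that the exceptional lengths have codimension at least one, and that derivatives at the vertices are generically nonzero too.
- For $\alpha\equiv0$, Kurasov and Sarnak (see [Ku]) proved that the secular polynomial is irreducible unless $G$ has a loop or is a mandarin. They also proved that, for rationally independent lengths and with a few exceptions, the square roots of the eigenvalues span an infinite-dimensional space over $\mathbb Q$.
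- Colin de Verdière [CdV] conjectured that in the irreducible case the singular set of the secular manifold has dimension at most $N-3$; see also [Al, §7.3]. This would give codimension two for multiple eigenvalues. Chamberlain [Ch] proved the conjecture for trees. I know of no proof for general graphs with cycles.

### New results

Let $\mathcal B$ and $\mathcal B^+$ be the sets of $\ell$ for which $H(\ell)$ and $H^+(\ell)$, respectively, have a multiple eigenvalue. Call a mandarin *exceptional* if

- **(M1)** $\alpha_u=\alpha_v$ and $(N,\alpha_u)\ne(3,0)$, or
- **(M2)** $N=2$ and $\alpha_u=-\alpha_v$.

**Theorem A (non-crossing rule).**

1. If $(G,\alpha)$ is not an exceptional mandarin, then $\dim\mathcal B^+\le N-2$.
2. If $G$ has a loop or $(G,\alpha)$ is an exceptional mandarin, then $\dim\mathcal B=N-1$.

Thus $\mathcal B$ has codimension at least two exactly when there is no loop and the graph is not an exceptional mandarin. In that case, any two length vectors with simple spectrum are joined by a path along which the entire spectrum stays simple.

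The bound $N-2$ cannot be lowered in general. If three edges at one vertex end in Neumann leaves, then $\{\ell_1=\ell_2=\ell_3\}\subset\mathcal B^+$.

Call a number *frozen* if it is an eigenvalue of $H^+(\ell)$ for every $\ell$. By Lemma 6, only the lowest eigenvalue can be frozen. This happens only for $\alpha\equiv0$, where it is $0$, and for certain trees with a negative coupling. The *standard figure eight* is the graph with one vertex, two loops and $\alpha=0$.

**Theorem B (algebraic independence).** Let $\mathbb K\subset\mathbb C$ be a countable field. For all $\ell$ outside a set of dimension at most $N-1$:

1. Unless $(G,\alpha)$ is the standard figure eight, the lengths $\ell_1,\dots,\ell_N$ together with all the non-frozen eigenvalues of $H^+(\ell)$ are algebraically independent over $\mathbb K$.
2. The spectrum of $H(\ell)$ is simple. Each eigenfunction not supported on a loop is nonzero at every non-Dirichlet vertex. Unless it is constant, its derivative is nonzero at every edge end other than a Neumann leaf.

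For example, if $G$ has no loops and all $\alpha_v\ge0$, then for almost every $\ell$ all positive eigenvalues are algebraically independent. In particular their square roots are linearly independent over $\mathbb Q$. As I recall it, this weaker property for $\alpha\equiv0$ is among the questions raised in [Al, §7].

Every exclusion in part 1 is necessary. For the standard figure eight, the eigenvalues of $H^+$ are $(2\pi n/(\ell_1+\ell_2))^2$. Part 2 is due to Alon when $\alpha\equiv0$, and it sharpens [BL] for other couplings.

When all $\alpha_v\in\{0,\infty\}$, the *secular manifold* $\Sigma\subset(\mathbb R/2\pi\mathbb Z)^N$ is the set of classes of those $\ell$ for which $1$ is an eigenvalue of $H(\ell)$. By [CdV], its smooth part $\Sigma^{\rm reg}$ is where this eigenvalue is simple, and its singular part $\Sigma^{\rm sing}$ is where it is multiple.

**Theorem C.** Suppose that all $\alpha_v\in\{0,\infty\}$, that $G$ has no loops, and that $G$ is not a mandarin with $N\ge4$. Then $\dim\Sigma^{\rm sing}\le N-3$, and $\Sigma^{\rm reg}$ has exactly two connected components.

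The first assertion contains Colin de Verdière's conjecture. The second was obtained in [BL, §6] for loopless graphs with a leaf or a bridge. It was left open there for other graphs, such as the tetrahedron.

### Method

We let the variables $z_e=\exp(\sqrt{-\lambda}\,\ell_e)$ range over the Riemann sphere. If multiple eigenvalues occurred on too large a set, compactness would allow us to prescribe all but two of the $z_e$ arbitrarily. The values $0$ and $1$ then reduce the graph to a path or a double edge.

For Theorem B we combine a similar degeneration with Ax's theorem. Specializing the $z_e$ to reach small graphs is an idea from the work of Kurasov and Sarnak, and Lemma 8 parallels their classification of binomial factors.

We use two standard facts. Eigenvalues are continuous in $\ell$, and real-analytic where simple [BK]. A semianalytic set is a countable union of connected analytic submanifolds [BM].

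## 2. The scattering equations on $(\mathbb P^1)^N$

Let $E(\lambda,\ell)=\ker(H^+(\ell)-\lambda)$. On each edge use the basis $\cos(\sqrt\lambda x)$, $\sin(\sqrt\lambda x)/\sqrt\lambda$, with $x$ measured from the midpoint and the second function omitted on loops. This presents $E(\lambda,\ell)$ as the kernel of a matrix that is real-analytic on $\mathbb R\times\mathbb R_+^N$.

Write $\lambda=-s^2$. Call $\lambda\in\mathbb R$ *regular* if $s$ is not in the $\mathbb Q$-span of the finite couplings; in particular $s\neq0$. Every $\lambda>0$ is regular, and only countably many $\lambda$ are not. **In Sections 2 and 3, $\lambda$ is fixed and regular.**

A non-loop edge has two *ports* $h,\bar h$, one at each end, each of weight $w_h=1$. A loop has one port $h=\bar h$, of weight $w_h=2$. The weights at $v$ sum to $d_v$.

At a port $h$ at $v$, write $f=a_he^{sx}+b_he^{-sx}$, with $x$ measured from $v$, and put $\psi_h=a_h-b_h$. With $\varphi_v=f(v)$, the vertex conditions read
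$$a_h+b_h=\varphi_v\quad(h\text{ at }v),\qquad \sum_{h\text{ at }v}w_h\psi_h=\frac{\alpha_v}{s}\varphi_v. \tag{1}$$
Equivalently,
$$\varphi_v=t_v\sum_{h\text{ at }v}w_hb_h,\qquad a_h=\varphi_v-b_h,\qquad t_v=\frac{2s}{d_vs-\alpha_v}. \tag{2}$$
At a Dirichlet vertex, (2) holds with $t_v=0$. At every other vertex $t_v\ne0$. We use (2) to regard $a,\varphi,\psi$ as linear functions of the vector $b$.

Put $r_h=w_ht_v-1$. If $b$ vanishes at all other ports at $v$, then $a_h=r_hb_h$. Moreover,
$$r_h\ne0\quad\text{whenever }w_h=1. \tag{3}$$
Indeed, $r_h=0$ would give $\alpha_v=(d_v-2)s$, and by regularity $v$ would be trivial.

For $z\in(\mathbb P^1)^N$, where $\mathbb P^1=\mathbb C\cup\{\infty\}$, let $K(z)$ be the space of vectors $b$ satisfying
$$b_h=z_e\,a_{\bar h}\qquad\text{for every edge $e$ and every port $h$ of }e. \tag{4}$$
For $z_e=\infty$ this means $a_{\bar h}=0$. Comparing the two expressions for $f$ on an edge, or imposing evenness on a loop, gives
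$$E(\lambda,\ell)\cong K(e^{s\ell}),\qquad e^{s\ell}=(e^{s\ell_e})_e .$$

In homogeneous coordinates for the $z_e$, the minors of (4) are multihomogeneous polynomials. Hence $\{z:\dim K(z)\ge2\}$ is Zariski closed. For any linear functional $\nu$ of $b$, so is $\{z:\nu\text{ is not injective on }K(z)\}$.

**Lemma 1.** Let $D\subset(\mathbb P^1)^N$ be Zariski closed. Suppose that $e^{s\ell}\in D$ for all $\ell$ in a nonempty submanifold of $\mathbb R_+^N$ of dimension $N-c$. Then there is a set $I$ of $c$ edges such that every choice of $(z_e)_{e\notin I}$ extends to a point of $D$.

*Proof.* For some $I$, the projection of the submanifold to the coordinates outside $I$ contains an open box. The corresponding projection of $D$ therefore contains a product of infinite sets, so it is Zariski dense. It is also Zariski closed, because $(\mathbb P^1)^c$ is projective. ∎

## 3. Degenerating all but one or two edges

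Let $G^\circ$ be obtained from $G$ by replacing each loop with a pendant edge that ends at a new, fictitious vertex. Paths are taken in $G^\circ$ and have distinct vertices. An interior vertex of a path is neither fictitious nor Dirichlet.

Note that $z_e=0$ forces $b_h=0$ at the ports of $e$.

**Lemma 2.** Let $v_0,e_1,v_1,\dots,e_p,v_p$ be a path with $v_0\in G$, and let $h$ be the port of $e_1$ at $v_0$. Suppose that $z_{e_1}=\dots=z_{e_{p-1}}=1$, and that $z_e=0$ for every edge off the path that meets $\{v_1,\dots,v_p\}$. The value $z_{e_p}\in\mathbb P^1$ is arbitrary.

(a) If $b\in K(z)$ and $a_h=b_h=0$, then $b$ vanishes at all ports of the path.

(b) If $p=1$, the pairs $(a_h,b_h)$ with $b\in K(z)$ lie in one line through the origin.

*Proof.* Let $p=1$ and $e=e_1$. If $e$ is a loop, both claims are immediate from (4). Otherwise $a_{\bar h}=r_{\bar h}b_{\bar h}$. For finite $z_e$, (4) gives
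$$b_{\bar h}=z_ea_h,\qquad b_h=r_{\bar h}z_e^2\,a_h. \tag{5}$$
For $z_e=\infty$ it gives $a_h=a_{\bar h}=0$, and then $b_{\bar h}=0$ by (3). Both claims follow.

Let $p\ge2$ and $a_h=b_h=0$. Since $z_{e_1}=1$, we have $a_{\bar h}=b_{\bar h}=0$, so $\varphi_{v_1}=0$. If $h'$ is the port of $e_2$ at $v_1$, then $\varphi_{v_1}=t_{v_1}w_{h'}b_{h'}$. Hence $b_{h'}=a_{h'}=0$, and (a) follows by induction. ∎

Call a functional $\nu$ a *trace* if it is $\varphi_v$ for a non-Dirichlet vertex $v$, or $\psi_g$ for a port $g$ at a vertex $v$ that is not a Neumann leaf.

**Lemma 3.** For every trace $\nu$ and every edge $i$, one can choose $(z_e)_{e\ne i}$ so that $\nu$ is injective on $K(z)$ for all $z_i\in\mathbb P^1$.

*Proof.* Take a path that starts at the vertex $v$ of $\nu$ and has last edge $i$. Set $z_e=1$ on its other edges and $z_e=0$ off the path. Let $h$ be its port at $v$. Then
$$\varphi_v=t_vw_hb_h,\qquad \psi_h=(t_vw_h-2)b_h,\qquad \psi_g=\varphi_v\quad(g\ne h\text{ at }v).$$
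The equality $t_vw_h=2$ means $\alpha_v=(d_v-w_h)s$. By regularity it holds only at a Neumann leaf or a trivial vertex. So $\nu$ is a nonzero multiple of $b_h$ on $K(z)$. If it vanishes, then $b_h=0$ and $a_h=r_hb_h=0$, and Lemma 2 gives $b=0$. ∎

**Lemma 4.** Suppose that $(G,\alpha)$ is neither a mandarin with $\alpha_u=\alpha_v$ nor a mandarin of type (M2). For any edges $i\ne j$, one can choose $(z_e)_{e\ne i,j}$ so that $\dim K(z)\le1$ for all $(z_i,z_j)\in(\mathbb P^1)^2$.

*Proof.* **Case 1: $i$ and $j$ do not have the same pair of endpoints in $G^\circ$.** There is a path $v_0,e_1,\dots,e_p,v_p$ with $e_1=i$ and $e_p=j$: extend a shortest path, possibly of length zero, between the two sets of endpoints. Set $z_e=1$ on its other edges and $z_e=0$ off it.

Let $h$ be the port of $i$ at $v_1$. By Lemma 2(b), applied to the path $v_1,i,v_0$, the map $b\mapsto(a_h,b_h)$ has rank at most one on $K(z)$.

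This map is also injective. If $a_h=b_h=0$, then $\varphi_{v_1}=0$, so $a$ and $b$ vanish at the port of $e_2$ at $v_1$ as well. Lemma 2(a), applied in both directions from $v_1$, gives $b=0$.

**Case 2: $i$ and $j$ both join $u$ to $v$, with $u\neq v$.** We first choose the other variables so that, at each $y\in\{u,v\}$, condition (1) becomes
$$\psi_{i,y}+\psi_{j,y}=\beta_y\varphi_y,\qquad\text{with }\beta_u^2\ne\beta_v^2. \tag{6}$$

If $G$ is a mandarin, set all other $z_e=0$. Their ports have $\psi=\varphi$, so $\beta_y=\alpha_y/s-(N-2)$. Then $\beta_u=\beta_v$ means $\alpha_u=\alpha_v$. By regularity, $\beta_u=-\beta_v$ means (M2). Both are excluded.

If $G$ is not a mandarin, some edge $e$ at $u$ or $v$, say at $u$, does not join $u$ to $v$. Let $h$ be its port at $u$. Keep $z_e$ finite and set the variables of all edges other than $i,j,e$ to zero. By (4) or (5), $b_h=\xi a_h$, where $\xi=z_e$ or $\xi=r_{\bar h}z_e^2$. By (3), $\xi$ can take any complex value. For $\xi\ne-1$ we obtain
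$$\beta_u=\frac{\alpha_u}s-(d_u-2)+\frac{2w_h\xi}{1+\xi},\qquad \beta_v=\frac{\alpha_v}s-(d_v-2).$$
Choose $\xi$ so that $\beta_u^2\ne\beta_v^2$. The data on $e$ are determined by $a_h=\varphi_u/(1+\xi)$.

In both situations, an element of $K(z)$ is determined by the pairs $(a,b)$ at the four ports of $i$ and $j$. Put
$$T(\beta)=\begin{pmatrix}\beta/2&1+\beta/2\\1-\beta/2&-\beta/2\end{pmatrix},\qquad X(\zeta)=\begin{pmatrix}0&1/\zeta\\ \zeta&0\end{pmatrix},$$
and note that $\det T=-1$. By continuity and (6), $T(\beta_y)$ sends the pair of $i$ at $y$ to the pair of $j$ at $y$. For $z_e\in\mathbb C^*$, the matrix $X(z_e)$ sends the pair at one end of $e$ to the pair at the other. Up to exchanging $i$ and $j$, there are three possibilities.

- *$z_i,z_j\in\mathbb C^*$.* The pair of $i$ at $u$ determines everything. Dimension two would force $X(z_j)T(\beta_u)=T(\beta_v)X(z_i)$. Multiplying the two off-diagonal entries on each side gives $\beta_u^2=\beta_v^2$, a contradiction.
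- *$z_i\in\mathbb C^*$ and $z_j\in\{0,\infty\}$.* The same pair determines everything, and a prescribed coordinate of its image under the invertible matrix $T(\beta_u)$ vanishes. So $\dim K(z)\le1$.
- *$z_i,z_j\in\{0,\infty\}$.* At both ends of $e\in\{i,j\}$ we have $\psi=\eta_e\varphi$, where $\eta_e=1$ if $z_e=0$ and $\eta_e=-1$ if $z_e=\infty$. Thus $(\varphi_u,\varphi_v)$ determines everything, and $(\beta_y-\eta_i-\eta_j)\varphi_y=0$ for $y=u,v$. Since $\beta_u\ne\beta_v$, one of $\varphi_u,\varphi_v$ vanishes on all of $K(z)$. So $\dim K(z)\le1$. ∎

## 4. Irregular and frozen eigenvalues

Now let $\lambda$ be any real number. For real $f\in E(\lambda,\ell)$, the quantity $Q_e(f)=f'^2+\lambda f^2$ is constant on each edge $e$. Part (a) below is a form of the well-known Hadamard formula used in [F].

**Lemma 5.** Let $f\in E(\lambda,\ell)$ be real and nonzero.

(a) If $\dim E(\lambda,\cdot)$ is constant on a submanifold $S\ni\ell$, then the vector $(Q_e(f))_e$ is orthogonal to $T_\ell S$.

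(b) If $Q_e(f)=0$ for all $e$, then $\lambda=-\kappa^2\le0$, $f$ is a nonzero multiple of $e^{\kappa x}$ or $e^{-\kappa x}$ on each edge, and $\lambda$ is the lowest eigenvalue and is simple.

*Proof.* (a) By constancy of rank, $f$ extends smoothly to a family of eigenfunctions along any curve in $S$. Dots denote derivatives along the curve. At an edge end, let $\varphi$ be the value and $p$ the inward derivative.

On $e=[0,\ell_e]$, let $g$ be the derivative of the family at fixed $x$. Since $\lambda$ is fixed, $W=fg'-f'g$ is constant on $e$. At $x=0$ we have $\varphi\dot p-p\dot\varphi=W$. At $x=\ell_e$ we have
$$p=-f',\qquad \dot\varphi=g+f'\dot\ell_e,\qquad \dot p=-g'+\lambda f\dot\ell_e,$$
so $\varphi\dot p-p\dot\varphi=-W+Q_e(f)\dot\ell_e$. The sum over all edge ends is therefore $\sum_eQ_e(f)\dot\ell_e$. Grouped by vertices, the same sum is zero by the vertex conditions.

(b) If $\lambda>0$, the hypothesis forces $f=0$. If $\lambda=0$, it says $f'=0$. If $\lambda=-\kappa^2<0$, use $Q_e(Ae^{\kappa x}+Be^{-\kappa x})=-4\kappa^2AB$. So on each closed edge $f$ is a pure exponential or identically zero. By connectedness $f$ has no zeros.

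Every real function in the form domain can now be written as $fg$, and integration by parts gives
$$\int (fg)'^2+\sum_v\alpha_v(fg)(v)^2-\lambda\int(fg)^2=\int f^2g'^2 .$$
Hence $\lambda$ is the lowest eigenvalue and is simple. ∎

**Lemma 6.**

(a) For $\lambda\le0$, the set $\{\ell:\dim E(\lambda,\ell)\ge2\}$ contains no submanifold of dimension $N-1$.

(b) If $\lambda$ is not frozen, then $\{\ell:E(\lambda,\ell)\ne0\}$ is a proper analytic subset of $\mathbb R_+^N$.

(c) If $\lambda$ is frozen, then outside a proper analytic subset the conclusions of Lemma 5(b) hold for its eigenfunctions. It is the lowest eigenvalue for every $\ell$. Either $\lambda=0$ and $\alpha\equiv0$, or $\lambda<0$ and $G$ is a tree.

*Proof.* (a) Suppose $S$ is such a submanifold. Passing to the open subset where $\dim E$ is minimal, we may assume that $\dim E$ is constant. Fix $\ell\in S$, a normal vector $n$ there, and an edge $i$ with $n_i\ne0$.

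Since $\dim E\ge2$, there is a real eigenfunction $f\neq0$ with $f'=\sqrt{-\lambda}\,f$ at one end of $i$. Then $Q_i(f)=0$. By Lemma 5(a), $(Q_e(f))_e$ is a multiple of $n$, so it is zero. Lemma 5(b) says that $\lambda$ is simple, a contradiction.

(b) The set is defined by analytic minors and is not all of $\mathbb R_+^N$.

(c) Outside a proper analytic subset, $\dim E(\lambda,\cdot)$ takes its minimal value. Apply Lemma 5 with $S$ equal to this open dense set. By continuity, $\lambda$ is the lowest eigenvalue everywhere. If $\lambda=0$, then $f$ is constant, so $\alpha\equiv0$. If $\lambda<0$, following $f$ around a cycle would give a relation $\sum\pm\ell_e=0$ at each point of $S$, which is impossible. ∎

**Lemma 7.** Let $Y\subset\mathbb R\times\mathbb R_+^N$ be semianalytic, with slices $Y_\lambda$, and let $p\ge0$. Suppose that no slice contains a submanifold of dimension $p+1$, and that no slice with regular $\lambda$ contains a nonempty submanifold of dimension $p$. Then the projection of $Y$ to $\mathbb R_+^N$ has dimension at most $p$.

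*Proof.* Write $Y$ as a countable union of connected analytic submanifolds, and suppose one of them has dimension greater than $p$. By the first hypothesis, $\lambda$ is not constant on it. So $\lambda$ is a submersion on a nonempty open part of it. The image of that part is open and therefore contains a regular $\lambda$. The corresponding fibre contradicts the second hypothesis. ∎

## 5. Proof of Theorem A

We first record a computation. On a mandarin with $\alpha_u=\alpha_v=\alpha$, let $k>0$, assume that all $\sin k\ell_e\ne0$, and put $c_e=\tan(k\ell_e/2)$. Consider the solutions of $-f''=k^2f$ with vertex values $(1,1)$ and $(1,-1)$. They are eigenfunctions exactly when, respectively,
$$\sum_ec_e=\alpha/k,\qquad \sum_e1/c_e=-\alpha/k. \tag{7}$$

### Part 1

Let $Y=\{(\lambda,\ell):\dim E(\lambda,\ell)\ge2\}$. Under the hypothesis of Lemma 4, Lemmas 1 and 4 show that
$$\text{for regular }\lambda,\ Y_\lambda\text{ contains no nonempty submanifold of dimension }N-2. \tag{8}$$

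The only non-exceptional graph not covered by Lemma 4 is the mandarin with $N=3$ and $\alpha\equiv0$. For it we prove (8) by showing that a multiple eigenvalue $k^2$, necessarily positive, has $k\ell\in(\pi\mathbb Z)^3$. Orient the edges from $u$ to $v$, and let $I=\{e:\sin k\ell_e=0\}$.

If $I=\emptyset$, eigenfunctions are determined by their vertex values, so both equations (7) hold with $\alpha=0$. They give $c_1^2+c_2^2+c_3^2=0$, which is impossible.

Suppose $|I|\in\{1,2\}$. There is a nonzero eigenfunction vanishing at $u$, and it also vanishes at $v$ because $I\neq\emptyset$. It equals $B_e\sin kx$ on the edges of $I$ and zero elsewhere, with $\sum B_e=\sum B_e\cos k\ell_e=0$. Hence $|I|=2$, the two cosines have a common value $\eta=\pm1$, and such eigenfunctions form a line.

Some other eigenfunction therefore has $f(u)\ne0$. It satisfies $(f,f')(\ell_e)=\eta\,(f,f')(0)$ on both edges of $I$. By the vertex conditions, it does so on the third edge too. The rotation by the angle $k\ell_e$ of that edge then has a real eigenvalue, so the third edge belongs to $I$. This contradiction proves $|I|=3$.

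So (8) holds for every non-exceptional graph. Every irregular $\lambda$ is nonpositive and is covered by Lemma 6(a). Lemma 7 with $p=N-2$ gives $\dim\mathcal B^+\le N-2$.

### Part 2

The bound $\dim\mathcal B\le N-1$ is part of Theorem B, whose proof does not use Theorem A. We prove the lower bound.

*Loops.* Let $e$ be a loop at $v$. For arbitrary lengths of the other edges, take an eigenfunction $f$ of $G\setminus e$ with eigenvalue $k^2>0$, and put $\ell_e=2\pi/k$. Extending $f$ by $f(v)\cos kx$ gives an eigenfunction independent of $\sin kx$ supported on $e$. So $\mathcal B$ projects onto $\mathbb R_+^{N-1}$.

*Type (M2).* If $\ell_1=\ell_2=2\pi/k$, both edges have identity transfer matrix, and the jumps of the derivative at $u$ and $v$ cancel. So $k^2$ is a double eigenvalue, and $\mathcal B\supset\{\ell_1=\ell_2\}$.

*Type (M1).* It suffices to solve both equations (7) with $k>0$ and with nonzero $c_e$ whose squares are not all equal. At such a solution the Jacobian in $c$ has rank two, so nearby solutions form an $(N-1)$-manifold in $(k,\ell)$-space. Its projection to $\ell$ has discrete fibres, because spectra are discrete. The projection is therefore an immersion at its points of maximal rank, and $\mathcal B$ contains a hypersurface. Solutions are as follows.

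- For $\alpha=0$ and $N=4$, take $c=(1,-1,2,-2)$.
- For $\alpha=0$ and $N\ge5$, take $c=(1,\dots,1,-x,-1/x)$ with $x+1/x=N-2$.
- For $\alpha\ne0$, take $c=\mu(1,\dots,1,-1/N)$, where $\mu^{-2}=N-1-1/N$ and $\mu\alpha>0$, and take $k=\mu\alpha$.

The case $\alpha=0$, $N=2$ has trivial vertices and does not occur.

### Paths

Suppose $\dim\mathcal B\le N-2$, and let $\ell^0\in\mathbb R_+^N$. The points $x$ for which the segment $(\ell^0,x]$ meets $\mathcal B$ lie in the image of $\mathcal B\times\mathbb R$ under $(y,\tau)\mapsto\ell^0+\tau(y-\ell^0)$. This image is a null set. So for any $\ell^0,\ell^1$ and almost every $x\in\mathbb R_+^N$, the broken line $\ell^0,x,\ell^1$ avoids $\mathcal B$, except possibly at its two ends. ∎

## 6. Algebraic independence of eigenvalue branches

Throughout this section, $(G,\alpha)$ is not the standard figure eight.

### The secular polynomial

Regard $s$ as an indeterminate. Let $P(s;z)\in\mathbb C(s)[z]$ be the determinant of the linear map $b\mapsto(b_h-z_ea_{\bar h})_h$. Let $\epsilon_e\in\{1,2\}$ be the number of ports of $e$. Then $\deg_{z_e}P\le\epsilon_e$.

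Setting some variables to zero leaves the principal minor on the ports of the remaining edges. In particular $P(s;0)=1$, and
$$P\big|_{z_e=0\ (e\ne i)}=1-\rho_i(s)\,z_i^{\epsilon_i},\qquad \rho_i=\prod_{h\text{ port of }i}r_h. \tag{9}$$

By (3), $\rho_i\neq0$ in $\mathbb C(s)$ if $i$ is not a loop. For a loop at $v$, $\rho_i=0$ only if $d_v=4$ and $\alpha_v=0$. Since the standard figure eight is excluded, **some edge has $\rho_i\ne0$**.

We also have
$$|\rho_i(\infty)|<1. \tag{10}$$
Indeed, $r_h(\infty)$ is $2w_h/d_v-1$, or $-1$ at a Dirichlet vertex. Its modulus is at most one, and is less than one when $d_v>w_h$. The latter holds for some port of $i$, because $G$ is connected and $N\ge2$.

**Lemma 8.** Over any field containing $\mathbb C(s)$, every nonconstant factor of $P$ involves all $N$ variables, and no factor is a binomial.

*Proof.* Suppose a factor $P_1$ involves some but not all variables. By connectedness there are adjacent edges $i,j$ such that $P_1$ involves $z_i$ but not $z_j$. Let a tilde denote setting all other variables to zero.

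Suppose first that $i,j$ share exactly one vertex $v$ of $G^\circ$, with ports $h,h'$ there. Eliminating the far ports as in (5) gives
$$\tilde P=(1-r_h\xi_i)(1-r_{h'}\xi_j)-w_hw_{h'}t_v^2\,\xi_i\xi_j,$$
where $\xi_e$ is a nonzero scalar multiple of $z_e^{\epsilon_e}$. If instead both edges join $u$ to $v$, expanding the determinant gives
$$\tilde P=1-\rho_i(z_i^2+z_j^2)-2t_ut_v\,z_iz_j+C\,z_i^2z_j^2,$$
with $\rho_i\ne0$ and $C\in\mathbb C(s)$.

In both cases $\tilde P$ has the full degree $\epsilon_i$ in $z_i$. Hence $\tilde P_1$ has the same positive degree in $z_i$ as $P_1$. Since $\tilde P_1$ does not involve $z_j$, it divides every coefficient of $\tilde P$ viewed as a polynomial in $z_j$. But the displayed formulas show that these coefficients are coprime. This proves the first claim.

As $P(s;0)=1$, a binomial factor would be a scalar multiple of $1-\gamma z^m$, and by the first claim all $m_e\ge1$. For every $i$, the leading coefficient of $P$ in $z_i$ would then vanish at the origin. This contradicts (9) for an edge with $\rho_i\ne0$. ∎

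### Ax's theorem

Let $\mathcal M$ be the fraction field of the ring of complex-valued analytic germs at a point of $\mathbb R_+^N$. We use the following case of [Ax, Theorem 3].

> If analytic germs $y_1,\dots,y_n$ are linearly independent over $\mathbb Q$ modulo constants, then
> $$\operatorname{trdeg}_{\mathbb C}\mathbb C(y_1,\dots,y_n,e^{y_1},\dots,e^{y_n})\ge n+\operatorname{rank}(\partial y_a/\partial\ell_e).$$

Under the same hypothesis it follows that
$$\operatorname{trdeg}_{\mathbb C(\ell)}\mathbb C(\ell,y,e^y)\ge n. \tag{11}$$
To see this, note that for all but countably many $c\in\mathbb C^*$, the germs $y_1,\dots,y_n,c\ell_1,\dots,c\ell_N$ are still independent modulo constants. Ax's theorem gives transcendence degree at least $n+2N$ over $\mathbb C$. Discarding the $e^{c\ell_e}$ loses at most $N$, and passing to the base field $\mathbb C(\ell)$ loses $N$.

**Proposition 9.** Let $s_1,\dots,s_M$ be nonconstant analytic germs whose squares are pairwise distinct germs. Suppose each $-s_n(\ell)^2$ is an eigenvalue of $H^+(\ell)$. Then $s_1,\dots,s_M$ are algebraically independent over $\mathbb C(\ell)$.

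*Proof.* Put $z^{(n)}=e^{s_n\ell}$. Each $s_n$ is transcendental over $\mathbb C$, and $P(s_n;z^{(n)})=0$ in $\mathcal M$. The hypotheses are unchanged if some $s_n$ is replaced by $-s_n$. We prove by induction on $M$ the statement

> $(I_M)$: the $MN$ germs $s_n\ell_e$ are linearly independent over $\mathbb Q$ modulo constants.

**Step 1: a consequence of $(I_M)$.** Let $F_M=\mathbb C(\ell,s_n,z^{(n)}:n\le M)$. By (11), it has transcendence degree at least $MN$ over $\mathbb C(\ell)$. Each field $\mathbb C(s_n,z^{(n)})$ has transcendence degree at most $N$ over $\mathbb C$, because of the relation $P=0$. So equality holds in all these bounds.

The ideal of relations of $z^{(n)}$ over $\mathbb C(s_n)$ is therefore a prime of height one. It is generated by an irreducible factor of $P$, which involves every variable by Lemma 8. Consequently:

> $(*_M)$: for any edges $i_1,\dots,i_M$, the elements $s_n$ and $z^{(n)}_e$, with $n\le M$ and $e\ne i_n$, form a transcendence basis of $F_M$ over $\mathbb C(\ell)$.

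This implies the proposition, so it remains to prove $(I_M)$.

The statement $(I_0)$ is empty. Assume $(I_{M-1})$, and hence $(*_{M-1})$. Put
$$R=\Big\{m\in\mathbb Q^N:(m\cdot\ell)\,s_M\in\mathbb C+\sum_{n<M,\,e}\mathbb Q\,s_n\ell_e\Big\}.$$
We must show that $R=0$. Suppose otherwise. Then $s_M\in F_{M-1}$.

**Step 2: $\dim R=1$ is impossible.** Choose a basis $m_1,\dots,m_N$ of $\mathbb Z^N$ with $m_1$ spanning $R$, and put $x_a=(z^{(M)})^{m_a}$. Since $m_1\in R$, the element $x_1$ lies in the algebraic closure $\overline F$ of $F_{M-1}$.

The germs $s_n\ell_e$ for $n<M$, together with $(m_a\cdot\ell)s_M$ for $a\ge2$, are linearly independent over $\mathbb Q$ modulo constants. By (11) and $(*_{M-1})$, the elements $x_2,\dots,x_N$ are algebraically independent over $\overline F$.

Write $P(s_M;z)$ as a Laurent polynomial in the monomials $z^{m_1},\dots,z^{m_N}$, and substitute $x_1$ for $z^{m_1}$. The result has coefficients in $\overline F$ and vanishes at $(x_2,\dots,x_N)$, so it is identically zero. Thus $z^{m_1}-x_1$ divides $P(s_M;z)$ in the Laurent ring. Clearing denominators gives a binomial factor over $\overline F$, contrary to Lemma 8.

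**Step 3: $\dim R\ge2$ gives a rational linear relation.** There are non-proportional rational linear forms $L,L'$ in $\ell$ with
$$Ls_M=c+\sum_{n<M}L_ns_n,\qquad L's_M=c'+\sum_{n<M}L_n's_n,$$
where $c,c'\in\mathbb C$ and $L_n,L_n'$ are rational linear forms. By $(*_{M-1})$ we have $L'c=Lc'$ and $L'L_n=LL_n'$. So $c=0$, and each $L_n$ is a rational multiple of $L$. Hence
$$qs_M=\sum_{n<M}p_ns_n$$
for some integers $p_n$ and $q>0$.

Since $s_M\ne0$, some $p_n$ is nonzero. After relabelling and changing the sign of $s_1$ if necessary, $p_1>0$. Exponentiating gives
$$(z_e^{(M)})^q=\prod_{n<M}(z_e^{(n)})^{p_n}\qquad\text{for every edge }e. \tag{12}$$

**Step 4: this relation is impossible.** Fix an edge $i$ with $\rho_i\ne0$, and let
$$F'=\mathbb C\big(s_1,\dots,s_{M-1},z^{(2)},\dots,z^{(M-1)}\big).$$
This field contains $s_M$. By $(*_{M-1})$, the elements $z^{(1)}_e$ with $e\ne i$ are algebraically independent over $F'$.

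By Chevalley's extension theorem, there is a valuation ring $\mathcal O$ of $\mathcal M$ that contains $F'$ and whose maximal ideal $\mathfrak m$ contains these elements. By (12), also $z_e^{(M)}\in\mathfrak m$ for $e\ne i$.

For $n\in\{1,M\}$, read $P(s_n;z^{(n)})=0$ as a polynomial equation for $z_i^{(n)}$. Its coefficients lie in $\mathcal O$, and by (9) its leading coefficient is a unit. Since $\mathcal O$ is integrally closed, $z_i^{(n)}\in\mathcal O$. Then (9) gives
$$\rho_i(s_n)\,(z_i^{(n)})^{\epsilon_i}\equiv1\pmod{\mathfrak m}.$$

Raise (12) for $e=i$ to the power $\epsilon_i$ and reduce modulo $\mathfrak m$. Because $F'$ embeds in $\mathcal O/\mathfrak m$, we obtain the following equality in $F'$:
$$\frac{\rho_i(s_1)^{p_1}}{\rho_i(s_M)^{q}}=\prod_{1<n<M}(z_i^{(n)})^{\epsilon_ip_n}.$$
The left side lies in $\mathbb C(s_1,\dots,s_{M-1})$. Apply $(*_{M-1})$ with all $i_n\ne i$, which is possible since $N\ge2$. It shows that $p_n=0$ for $1<n<M$.

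Thus $s_M=(p_1/q)s_1$, and
$$\rho_i(s)^{p_1}=\rho_i(p_1s/q)^q\qquad\text{in }\mathbb C(s).$$
If $\rho_i$ is nonconstant, comparing degrees as maps $\mathbb P^1\to\mathbb P^1$ gives $p_1=q$. If $\rho_i$ is constant, then $0<|\rho_i|<1$ by (10), and again $p_1=q$. So $s_M^2=s_1^2$, contrary to hypothesis.

Therefore $R=0$, which proves $(I_M)$. ∎

## 7. Proof of Theorem B

**Traces and simplicity of $H^+$.** For a trace $\nu$, let $Y$ be the set of $(\lambda,\ell)$ such that $\lambda$ is not frozen and the corresponding value or derivative vanishes for some nonzero $f\in E(\lambda,\ell)$. There is at most one frozen number, so $Y$ is semianalytic.

By Lemma 6(b), no slice of $Y$ has interior. By Lemmas 1 and 3, no slice with regular $\lambda$ contains a submanifold of dimension $N-1$. Lemma 7 shows that the projection of $Y$ has dimension at most $N-1$.

For a frozen eigenvalue, Lemma 6(c) shows that, outside a proper analytic subset, the eigenfunction has no zeros and is either constant or has nowhere vanishing derivative. This proves the non-vanishing statements for all eigenfunctions of $H^+$.

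A multiple eigenvalue has an eigenfunction vanishing at any prescribed vertex, and $G$ has a non-Dirichlet vertex. So we also obtain $\dim\mathcal B^+\le N-1$.

**Part 1.** List the eigenvalues of $H^+(\ell)$ in increasing order, omit the first if it is frozen, and call the rest $\mu_1\le\mu_2\le\cdots$. By Lemma 6(b,c), no $\mu_n$ is constant on an open set.

Fix $M$, and let $\Omega_M$ be the open set on which $\mu_1,\dots,\mu_M$ are simple and nonzero. Its complement has dimension at most $N-1$, by the bound on $\mathcal B^+$ and Lemma 6(b). Near each point of $\Omega_M$ we can write $\mu_n=-s_n^2$ with $s_n$ analytic, and Proposition 9 applies.

Hence, for every nonzero polynomial $\Phi$ over $\mathbb K$, the analytic function $\Phi(\ell,\mu_1(\ell),\dots,\mu_M(\ell))$ vanishes identically on no component of $\Omega_M$. Its zero set has dimension at most $N-1$. There are only countably many pairs $(M,\Phi)$, so part 1 follows.

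**Part 2.** It remains to separate the loop eigenvalues from each other and from the spectrum of $H^+$. Eigenvalues of different loops are distinct when all ratios of distinct edge lengths are irrational. The same condition suffices for the standard figure eight.

For every other graph, apply part 1 with the field $\mathbb Q(\pi)$. It shows that generically no $\mu_n$ is a loop eigenvalue. A frozen eigenvalue is nonpositive, so it is not a loop eigenvalue either. Thus the spectrum of $H$ is simple, and each eigenfunction is either an eigenfunction of $H^+$ or is supported on one loop. ∎

## 8. Proof of Theorem C

The graph is not an exceptional mandarin. So (8) at $\lambda=1$ gives $\dim\Sigma^{\rm sing}\le N-3$.

For the second claim, note that the map $b\mapsto a$ in (2) is now orthogonal and independent of $s$. For $\lambda=k^2>0$, equation (4) reads $b=U(k\ell)b$. Here $U(\ell)$ is the product of $\operatorname{diag}(e^{\mathrm i\ell_e})$, with each entry repeated twice, and a fixed orthogonal matrix.

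The eigenphases of $U(k\ell)$ increase strictly with $k$, and their sum increases at the rate $2\sum_e\ell_e$. Let $\Theta(\ell)$ be the sum of the eigenphases of $U(\ell)$, each taken in $[0,2\pi)$. Counting passages through $2\pi\mathbb Z$, the number of eigenvalues of $H(\ell)$ in $(0,1]$ is
$$\mathcal N(\ell)=\frac1{2\pi}\Big(2\sum_e\ell_e+\Theta(0)-\Theta(\ell)\Big).$$
So adding $2\pi$ to one length increases $\mathcal N$ by exactly two. In particular, the parity of $\mathcal N$ is well defined on the torus.

Let $k_n(\ell)^2$ be the $n$-th positive eigenvalue, and put
$$C_n=\{k_n(\ell)\,\ell\bmod2\pi:\ k_n(\ell)^2\text{ is simple}\}.$$
The set of $\ell$ occurring here contains the complement of $\mathcal B$. By the broken-line argument of Section 5, it is nonempty and path connected. Hence so is $C_n$.

By scaling, $C_n$ is also the set of classes of those $\ell$ for which $1$ is a simple eigenvalue and $\mathcal N(\ell)=n$. Therefore $C_n\subset C_{n+2}$. The two sets
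$$\bigcup_{n\text{ odd}}C_n\qquad\text{and}\qquad\bigcup_{n\text{ even}}C_n$$
are thus nonempty, connected and disjoint, and they cover $\Sigma^{\rm reg}$. Each is relatively open, because by continuity the index of the simple eigenvalue $1$ is locally constant. They are the two components of $\Sigma^{\rm reg}$. ∎
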